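# TEMPERATURE GRADIENTS OF A SINGLE SKY AND AN EXACT VALUE OF THE HUBBLE PARAMETER IN ROBERTSON–WALKER MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evolution of the angular gradients of the cosmic microwave background radiation (CMBR) is calculated exactly for free radiation in any Robertson–Walker model. The Hubble parameter is then obtained in two cases. In the first, ensemble averages are used; they give formulae of finite order, and a sharp limit in the Self-Consistent Model. In the second, only one Gaussian sky is available, observed without noise on an arbitrarily small patch for an arbitrarily short time. The Wronskians of its angular derivatives are proved to give the Hubble parameter with probability one. The power spectrum, the field equations, the cooling law and the drifting calibration of the detector may all be unknown. Conditions under which the same data fix the spatial curvature are also found.

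## 1. Introduction

The CMBR is usually analysed as a fixed picture. Its spectrum then gives the Hubble parameter $H$ only through a model of the contents of the universe (Vonlanthen et al. (2010)). A direct determination has to use the change of the radiation with time. Following the gradient method of Melek (1995), Morcos (2004) proposed the relation

$$H=\frac{\partial_t T'}{T'} \tag{1}$$

in the Self-Consistent Model (SCM) of Wanas (1989), where $T'$ is an angular derivative of the temperature.

Zibin et al. (2007) later calculated the evolution of the CMBR in the flat $\Lambda$CDM model. They found an approximate scaling law for the spectrum, governed by the distance to last scattering, and noted that the cooling $\dot T=-HT$ would measure $H$. Abitbol et al. (2020) developed this into a forecast. Their method needs the law $T\propto 1/R$, where $R$ is the scale factor, and a calibration stable to below a nanokelvin for a decade. Lange and Page (2007) observed that the change of the *pattern* is less sensitive to calibration. They and Moss et al. (2008) estimated its detectability in a given model. None of these works obtains $H$ from the pattern when the model and the spectrum are unknown.

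In the present work this is done exactly. Let $W_p(t)$ be the Wronskian, with respect to time, of the $N=p(p+3)/2$ angular derivatives of orders $1,\dots,p$ of an uncalibrated map, taken at one point of the sky. The main result is that, under the assumptions of Section 3 and with probability one,

$$H=-\lim_{p\to\infty}\frac{2}{N(N-1)}\,\frac{d}{dt}\ln|W_p| , \tag{2}$$

in the sense of distributions in $t$. Cosmic variance therefore sets no floor on the determination.

The problem is related to that of undoing a deformation of a stationary process. Perrin and Senoussi (1999) did this from the covariance. Clerc and Mallat (2003) and Anderes and Chatterjee (2009) did it from one realization, using power-law roughness on small scales. Those methods do not apply to a single damped CMBR sky, which is infinitely smooth and whose angular gradients are not stationary.

Section 2 describes the models, and Section 3 gives the time–temperature relation along a light ray. Section 4 treats the gradients of all orders. The Hubble parameter and the curvature are derived in Section 5, and Section 6 contains the discussion.

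## 2. The Self-Consistent Model and Other Robertson–Walker Models

We use the metric

$$dS^2=dt^2-R^2(t)\,d\sigma^2,\qquad d\eta=dt/R . \tag{3}$$

Here $d\sigma^2$ is the metric of the simply connected 3-space of constant curvature $k$, and $R$ is any smooth positive function. We allow any real $k$, so that the measurable quantities are $H=\dot R/R$ and $k/R^2$. A dot denotes $d/dt$, and from now on a prime denotes $d/d\eta$. The Riemannian space associated with the SCM is the case

$$k=-1,\qquad R=\tilde R+2t,\qquad H=2/R,\qquad e^{2\eta}\propto R . \tag{4}$$

Let $s(\eta)$ solve $s''=-ks$ with $s(0)=0$ and $s'(0)=1$, and put $c=s'$. Then $c^2+ks^2=1$. A *form of degree $n$* will mean a homogeneous polynomial of degree $n$ in $(c,s)$. Its $\eta$-derivative is a form of the same degree.

A comoving observer watches the sky during a compact time interval $I$ of positive length. For a function $\varphi$ on $I$, let $[\varphi]$ be the root mean square over $I$ of $\varphi$ minus its mean. This is a seminorm which ignores constants. Define

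$$\kappa=\sup\big\{\,[\,\ln|\alpha c+\beta s|\,]\;:\;\alpha,\beta\in\mathbb C,\ |\alpha|^2+|\beta|^2=1\big\}.$$

This number is finite. To see this, cut $I$ into finitely many closed pieces, on each of which $c$ or $s$ has no zero. On such a piece $\tau=s/c$ or $\tau=c/s$ is a smooth coordinate. The integral of $\ln^2|\alpha+\beta\tau|$ over a bounded interval is bounded uniformly for normalized $(\alpha,\beta)$.

A non-zero form $F$ of degree $n$ is a product of $n$ complex linear forms. Hence, whatever its coefficients,

$$[\,\ln|F|\,]\le n\kappa . \tag{5}$$

## 3. The Time–Temperature Relation along a Light Ray

Write the temperature seen at a given point in the direction $e$ as $T=\bar T(t)(1+\Theta)$. We make four assumptions.

**(A1)** During $I$, $\Theta$ is constant along every null geodesic of (3). For collisionless photons this is Liouville's theorem, with $\bar T\propto1/R$. The form of $\bar T$ will not be needed.

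**(A2)** $\Theta$ is a random function of position and direction with zero mean. Its covariance is smooth and is invariant under the orientation-preserving isometries of space.

**(A3)** In a fixed direction, $\Theta$ does not obey $f(d/d\eta)\Theta=0$ for any fixed non-zero polynomial $f$. For $k\le0$ we shall see that this only excludes a pattern which never changes.

**(A4)** $\Theta$ is Gaussian. This is used only in Sections 4.3 and 5.2–5.4.

Any mixture of scalar, vector and tensor modes is allowed, and so is any earlier history of scattering. We take the version of $\Theta$ with smooth realizations, and extend it to all real $\eta$ by (A1).

The recorded map is

$$M(t,e)=g(t)\,\Theta(\eta(t),e)+o(t). \tag{6}$$

The gain $g>0$ and the offset $o$ are unknown smooth non-random functions, and they absorb $\bar T$.

It is convenient to express (A2) by a unitary representation, as in Yaglom (1961). The values of $\Theta$ span a complex Hilbert space with inner product $(u,w)=\langle\bar u w\rangle$, where $\langle\ \rangle$ is the ensemble average. The isometries act unitarily on this space.

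Fix a frame at the observer with third axis $e_0$. The rotations and translations have skew generators $J_a$ and $P_a$, with

$$[J_a,J_b]=\epsilon_{abc}J_c,\qquad [J_a,P_b]=\epsilon_{abc}P_c,\qquad [P_a,P_b]=k\,\epsilon_{abc}J_c .$$

Put $v=\Theta(0,e_0)$ and $X=P_3$. By (A2), $v$ is a smooth vector. A photon received from the direction $e_0$ at time $\eta$ was at distance $\eta$ along the third axis at time $0$. In normal coordinates $(x,y)$ on the sky about $e_0$, (A1) therefore reads

$$\Theta(\eta,x,y)=e^{xJ_1+yJ_2}\,e^{\eta X}v . \tag{7}$$

Assumption (A3) says that $f(X)v\ne0$ for every non-zero polynomial $f$.

Define $A=J_1+iJ_2$ and $B=iP_1-P_2$. Then

$$[A,X]=B,\qquad [B,X]=-kA,\qquad [A,B]=0,\qquad [A^\dagger,B]=2X . \tag{8}$$

Call a smooth vector $u$ *axial* if $J_3u=0$. The vector $v$ is axial, and $X$ preserves this property. The commutators $[A^\dagger,A]$ and $[B^\dagger,B]$ are multiples of $J_3$. So for axial $u$ we have $\|A^\dagger u\|=\|Au\|$ and $\|B^\dagger u\|=\|Bu\|$, and the last relation in (8) gives

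$$|(u,Xu)|\le\|Au\|\,\|Bu\| . \tag{9}$$

The operator $A$ raises angular momentum. If $u_l$ is the part of an axial $u$ in the multipole $l$, then

$$\|A^pu\|^2=\sum_{l\ge p}\frac{(l+p)!}{(l-p)!}\,\|u_l\|^2 . \tag{10}$$

In particular, $A^pu=0$ exactly when $u$ contains only multipoles $l<p$.

## 4. The Gradients of the Temperature Field

### 4.1 Their evolution

Integration of (8) gives

$$Ae^{\eta X}=e^{\eta X}A(\eta),\qquad Be^{\eta X}=e^{\eta X}A'(\eta),\qquad A(\eta)=cA+sB . \tag{11}$$

By (7), $(\partial_x+i\partial_y)^p\Theta=A^pe^{\eta X}v$ at $e_0$. In terms of the angular spectrum $C_l(\eta)$, the variance of this gradient is

$$Q_p(\eta)=\sum_{l\ge p}\frac{2l+1}{4\pi}\,\frac{(l+p)!}{(l-p)!}\,C_l(\eta)=\|(cA+sB)^pv\|^2 . \tag{12}$$

Thus $Q_p$ is a form of degree $2p$. If the radiation is isotropic at each point at $\eta=0$, then $Av=0$ and $Q_p\propto s^{2p}$. This is an exact version, for any curvature, of the scaling law of Zibin et al. (2007).

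By (11), moving $J_1$ and $J_2$ through $e^{\eta X}$ turns them into $cJ_1-sP_2$ and $cJ_2+sP_1$. Hence any partial derivative $\theta$ of $\Theta$ of order $j$ in $(x,y)$, taken at $e_0$, equals $e^{\eta X}Z(\eta)$. Here $Z$ is a form of degree $j$ whose coefficients are real smooth vectors. It follows that

$$\theta^{(n)}(\eta)=e^{\eta X}\Big(\frac{d}{d\eta}+X\Big)^nZ(\eta). \tag{13}$$

The vector to the right of $e^{\eta X}$ is still a form of degree $j$, *however large $n$ is*. The main result rests on this fact.

For axial $u$, put $u(\eta)=e^{\eta X}u$ and $q_u=\|Au(\eta)\|^2$. From (11),

$$q_u'=2\,\mathrm{Re}\,(Au(\eta),Bu(\eta)),\qquad q_u''=2\|Bu(\eta)\|^2-2kq_u, \tag{14}$$

$$q_u'''+4kq_u'=0 . \tag{15}$$

Equation (15) has the same form as the envelope equation of beam optics (Courant and Snyder (1958)).

### 4.2 Their independence

We show in three steps that no combination of gradients has only finitely many degrees of freedom.

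**(i)** *If $k\le0$ and $q_u$ is bounded on the real line, then $Xu=0$.*

By (14), $q_u$ is convex, so it is constant, and then $Bu(\eta)=0$ for all $\eta$. Differentiation shows that $B$ annihilates the complex span of the vectors $X^ju$. By (9), $(w,Xw)=0$ on this span. Polarization gives $(Xu,Xu)=0$.

If $f(X)v=0$ for some $f\neq0$, then $e^{\eta X}v$ stays in a finite-dimensional space of smooth vectors, and $q_v$ is bounded. So for $k\le0$, assumption (A3) is equivalent to $Xv\ne0$, as stated in Section 3.

**(ii)** *For every $p\ge1$, and $\eta$ ranging over any interval, the vectors $A^pe^{\eta X}v$ span an infinite-dimensional space.*

Suppose that they span a space of dimension $n$. At each time, their derivatives of orders $0,\dots,n$ are then dependent. Take two nearby times $\eta_1\ne\eta_2$. There are non-zero polynomials $f_1,f_2$ of degree at most $n$ such that $A(\eta_j)^pf_j(X)v=0$.

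The commutator $[A(\eta),X]=A'(\eta)$ commutes with $A(\eta)$. Therefore $A(\eta)^aw=0$ implies $A(\eta)^{a+1}Xw=0$. So, with $a=p+n$, the vector $u=f_1(X)f_2(X)v$ is annihilated by both $A(\eta_1)^a$ and $A(\eta_2)^a$.

Every $A(\eta)$ is a linear combination of the commuting operators $A(\eta_1)$ and $A(\eta_2)$. Hence $A(\eta)^{2a}u=0$ for all real $\eta$. By (10), $u(\eta)$ always contains only multipoles $l<2a$, and $q_u\le4a^2\|u\|^2$.

For $k\le0$, step (i) now gives $Xu=0$.

For $k>0$, $u(\eta)$ is periodic. Its Fourier components $u_\omega$, with $\omega\in\sqrt k\,\mathbb Z$, are axial, have $l<2a$, and obey $Xu_\omega=i\omega u_\omega$. Each $q_{u_\omega}$ is constant, so (14) gives $\|Bu_\omega\|=\sqrt k\,\|Au_\omega\|$. By (9), $u_\omega=0$ for $|\omega|>4a^2\sqrt k$. Only finitely many frequencies remain.

In both cases a non-zero polynomial in $X$ annihilates $v$, contrary to (A3).

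**(iii)** *Let $\lambda$ be a non-zero real combination of angular derivatives at $e_0$. For $\eta$ ranging over any interval, the variables $\lambda\Theta(\eta)$ span an infinite-dimensional space.*

Choose a unit tangent vector $\varepsilon$ at $e_0$ on which the principal symbol of $\lambda$ does not vanish. The function $((e_0+i\varepsilon)\cdot e)^l$ is a spherical harmonic of degree $l$. Applying $\lambda$ to it gives a polynomial in $l$ whose leading coefficient is that symbol, up to a power of $i$. Hence $b_l=\sum_m|\lambda Y_{lm}|^2$ is positive for all $l\ge p$, for some $p\ge1$.

Suppose that a finite real combination $\sum_j a_j\lambda\Theta(\eta_j)$ vanishes. Its variance is $\sum_l b_l\tilde C_l$, where $\tilde C_l$ is the spectrum of the isotropic field $\sum_j a_j\Theta(\eta_j,\cdot)$. So $\tilde C_l=0$ for $l\ge p$, and $\sum_ja_jA^pe^{\eta_jX}v=0$. Every linear relation among the $\lambda\Theta(\eta)$ thus holds among the vectors of step (ii), and the claim follows.

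### 4.3 Their Wronskian

Let $\theta_1,\dots,\theta_N$ be the derivatives $\partial_x^a\partial_y^b\Theta$ at $e_0$ with $1\le a+b\le p$, so that $N=p(p+3)/2$. Define

$$w_p(\eta)=\det\big(\theta_\alpha^{(n)}(\eta)\big)_{0\le n<N,\ 1\le\alpha\le N},\qquad F_p(\eta)=\langle w_p(\eta)^2\rangle .$$

The operator $e^{\eta X}$ preserves covariances, so by (A4) it preserves joint laws. It may therefore be dropped from (13) when $F_p$ is calculated. Each column of the determinant then consists of forms of one degree, which is at most $p$. Hence $F_p$ is a form of degree at most $2pN$.

We must show that $F_p$ is not identically zero. Suppose that it is. By continuity, $w_p$ then vanishes identically with probability one.

Smooth functions whose Wronskian vanishes identically are linearly dependent on some subinterval. Indeed, take the first $j$ for which the Wronskian of $\theta_1,\dots,\theta_j$ vanishes identically. On an interval where that of the preceding functions has no zero, $\theta_j$ solves their linear differential equation.

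There are only countably many intervals with rational ends. So on one such interval $I'$ the $\theta_\alpha$ are dependent with positive probability. The coefficients of this dependence may be random. We make them non-random by the standard argument for locally dependent operators (cf. Brešar and Šemrl (1999)).

For any $\eta_1,\dots,\eta_N\in I'$, the determinant of the Gaussian matrix $(\theta_\alpha(\eta_j))$ vanishes with positive probability. Being a polynomial, it vanishes on the whole support of that matrix. The support consists of the matrices $(\langle\xi\,\theta_\alpha(\eta_j)\rangle)$, with $\xi$ a real element of the Hilbert space. Thus, for every such $\xi$, the linear map

$$S_\xi:\ b\mapsto\sum_\alpha b_\alpha\langle\xi\,\theta_\alpha(\cdot)\rangle$$

from $\mathbb R^N$ to functions on $I'$ has a non-trivial kernel.

Choose $\xi_0$ for which the rank is largest, and choose $b\ne0$ with $S_{\xi_0}b=0$. Then $S_\xi b$ lies in the range of $S_{\xi_0}$ for every $\xi$. Otherwise $S_{\xi_0}+\delta S_\xi$ would have larger rank for small $\delta\neq0$. It follows that the variables $\sum_\alpha b_\alpha\theta_\alpha(\eta)$, $\eta\in I'$, span a finite-dimensional space. This contradicts step (iii).

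So $F_p$ is a non-zero form, and (5) gives

$$[\,\ln F_p\,]\le 2pN\kappa . \tag{16}$$

## 5. CMBR Temperature Gradients and the Hubble Parameter

### 5.1 Ensemble averages and the limit in the SCM

Put $m=M-\langle M\rangle=g\Theta$, and define

$$\nu^2=\frac{\langle\dot m^2\rangle}{\langle m^2\rangle}-\frac{\langle m\dot m\rangle^2}{\langle m^2\rangle^2},\qquad Q=\frac{\langle|\nabla m|^2\rangle}{\langle m^2\rangle},$$

where $\nabla$ is the gradient on the sky. Since $(v,Xv)=0$, equation (7) gives $\nu=\|Xv\|/(R\|v\|)$ and $Q=q_v/\|v\|^2$. The gain has cancelled in both. Using (15) with $d/d\eta=R\,d/dt$, we get

$$H=-\frac{\dot\nu}{\nu},\qquad \dddot Q+3H\ddot Q+\Big(\dot H+2H^2+\frac{4k}{R^2}\Big)\dot Q=0 . \tag{17}$$

The first relation is the time deformation formula of Perrin and Senoussi (1999), applied to the stationary process $e^{\eta X}v$. The second determines $k/R^2$ wherever $\dot Q\ne0$.

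In the SCM, equations (4) and (15) show that $Q$ is a linear combination of $R$, $1$ and $1/R$. It is not identically zero, by step (i). Relation (1) would require $Q\propto R^2/\bar T^2$. This is $R^4$ for $\bar T\propto1/R$, and $R^3$ for the law $\bar T\propto R^{-1/2}$ used by Morcos (2004). So (1) cannot hold for free radiation in the SCM.

The correct relation follows from (17), whose bracket vanishes in the SCM. Moreover, (14) and the Cauchy–Schwarz inequality give $2QQ''\ge Q'^2+4Q^2$. In cosmic time this reads $2Q\ddot Q\ge(\dot Q-HQ)^2$. Therefore, wherever the denominators are non-zero,

$$H=-\frac{\dddot Q}{3\ddot Q},\qquad \frac{\dot Q}{Q}-\sqrt{\frac{2\ddot Q}{Q}}\ \le\ H\ \le\ \frac{\dot Q}{Q}+\sqrt{\frac{2\ddot Q}{Q}} . \tag{18}$$

For isotropic emission at $R=R_*$ we have $Q\propto(R-R_*)^2/R$. Substitution shows that the lower limit is then attained at all later times.

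### 5.2 A single sky

An observer has only one realization, and for it no formula of finite order can be valid in general. To see this, take $k=0$, $\eta>0$ and $\Theta=\Phi(\eta e)$, where $\Phi$ is Gaussian with covariance $\exp(-|\mathbf x-\mathbf x'|^2)$. The spectral density of $\Phi$ is everywhere positive. So any finite set of derivatives of $M$ at one event has an everywhere positive joint density, whatever $R$ is. A function of these derivatives which equals $H$ almost surely for one $R$ takes that same value almost surely for every $R$.

We therefore pass to a limit. Let $W_p(t)$ be the Wronskian in $t$ of the functions $\partial_x^a\partial_y^bM(t,e_0)$ with $1\le a+b\le p$. The offset does not enter it. The $n$-th time derivative of $g\theta_\alpha$ is $gR^{-n}\theta_\alpha^{(n)}$ plus lower derivatives of $\theta_\alpha$, with coefficients independent of $\alpha$. Hence

$$W_p=g^N\,R^{-N(N-1)/2}\,w_p . \tag{19}$$

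Define the observable

$$r_p=-\frac{2}{N(N-1)}\ln|W_p| .$$

Outside the finitely many zeros of $F_p$ in $I$, equation (19) gives

$$r_p-\ln R=-\frac{2}{N(N-1)}\Big(N\ln g+\tfrac12\ln F_p+\ln\frac{|w_p|}{\sqrt{F_p}}\Big). \tag{20}$$

The last term is the cosmic variance. We bound it by the inequality of Carbery and Wright (2001, Theorem 8). It states that there is an absolute constant $C$ such that any non-zero real polynomial $w$ of degree at most $N$ in Gaussian variables obeys

$$\mathrm{Prob}\big(|w|\le\delta\langle w^2\rangle^{1/2}\big)\le CN\delta^{1/N}\qquad(\delta>0).$$

At each time, $w_p$ is such a polynomial. Together with Markov's inequality, this gives

$$\mathrm{Prob}\Big(\Big|\ln\frac{|w_p|}{\sqrt{F_p}}\Big|>z\Big)\le CNe^{-z/N}+e^{-2z}.$$

On integrating this tail, we find that the root mean square of the last term in (20) is at most $C_1N\ln 2N$, with $C_1$ absolute. This bound is the same at every time.

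Now apply the triangle inequality to (20) and use (16):

$$\big\langle[\,r_p-\ln R\,]^2\big\rangle^{1/2}\le\frac{2}{N-1}\big([\ln g]+p\kappa+C_1\ln2N\big).$$

Since $N-1\ge p^2/2$ and $\ln 2N\le2p$, we obtain

$$\big\langle[\,r_p-\ln R\,]^2\big\rangle^{1/2}\le\frac{4\kappa+4[\ln g]+8C_1}{p} . \tag{21}$$

The squares of these bounds are summable. So $\sum_p[\,r_p-\ln R\,]^2$ is finite with probability one. After its mean is subtracted, $r_p-\ln R$ therefore tends to zero both in $L^2(I)$ and almost everywhere. We have proved the main result.

**Result 1.** *Under (A1)–(A4), for every $k$, $R$, $g$ and $o$, with probability one,*

$$\frac{R(t_2)}{R(t_1)}=\lim_{p\to\infty}\left|\frac{W_p(t_1)}{W_p(t_2)}\right|^{2/(N(N-1))} \tag{22}$$

*for almost all $t_1,t_2\in I$, and the Hubble parameter is given by (2). The error at order $p$ obeys (21), whose right side does not depend on the covariance of the radiation.*

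### 5.3 The curvature after sudden decoupling

Suppose in addition that the radiation was released at $\eta=0$ with multipoles $l\le L$ only, and has streamed freely since then. The Sachs–Wolfe, Doppler and quadrupole terms together correspond to $L=2$. The value of $L$ need not be known.

Now $A^{L+1}v=0$. Since $A$ and $B$ commute, for $p\ge L$ we have

$$(cA+sB)^pv=s^{p-L}\sum_{j=0}^L\binom pj c^js^{L-j}B^{p-j}A^jv .$$

So $Q_p$ is $s^{2(p-L)}$ times a form of degree $2L$. That form is non-zero, by step (ii).

Let $G_p=(\partial_x+i\partial_y)^pM$ at $e_0$, with $p\ge1$. Rotations about $e_0$ change its phase, so it is a circular complex Gaussian variable. Hence $|G_p|^2/(g^2Q_p)$ has the unit exponential law, and half its logarithm has variance $\pi^2/24<1$. Using (5), we get

$$\Big\langle\Big[\,\frac1p\ln|G_p|-\ln|s|\,\Big]^2\Big\rangle^{1/2}\le\frac{[\ln g]+2L\kappa+1}{p}. \tag{23}$$

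As before, the convergence is almost sure, so $\beta=\dot s/s=c/(Rs)$ is determined. The identities $s''=-ks$ and $c^2+ks^2=1$ then give the following.

**Result 2.** *After sudden decoupling, one sky determines $\beta=\lim_{p\to\infty} p^{-1}\,d\ln|G_p|/dt$ with probability one, in the sense of distributions. Wherever $s\ne0$, the curvature and the transverse comoving distance $D=R|s|$ to last scattering are*

$$\frac{k}{R^2}=-(\dot\beta+\beta^2+H\beta),\qquad \frac1{D^2}=-(\dot\beta+H\beta). \tag{24}$$

### 5.4 The curvature for arbitrary radiation

Without a condition on the emission, positive curvature need not be determined. Describe a point of a 3-sphere and a direction there by orthogonal unit vectors $\mathbf x,\mathbf n\in\mathbb R^4$. The kernels

$$\zeta=\tfrac12(\mathbf x_1+i\mathbf n_1)\cdot(\mathbf x_2-i\mathbf n_2),\qquad \chi=\tfrac12\big(1+(\mathbf x_1\wedge\mathbf n_1)\cdot(\mathbf x_2\wedge\mathbf n_2)\big)$$

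are invariant and positive semidefinite. Motion along a ray multiplies $\mathbf x+i\mathbf n$ by $e^{-i\sqrt k\,\eta}$ and leaves $\mathbf x\wedge\mathbf n$ fixed.

Take the covariance $\sum_{j\ge1}2^{-j}\,\mathrm{Re}\,\zeta^{2j}$ for $k=1$, and $\sum_{j\ge1}2^{-j}\chi^j\,\mathrm{Re}\,\zeta^j$ for $k=4$. Both Gaussian fields obey (A1)–(A4), and both give the observer the covariance

$$\sum_{j\ge1}2^{-j}\cos\big(2j(\eta_1-\eta_2)\big)\Big(\frac{1+e_1\cdot e_2}{2}\Big)^{2j}.$$

With the same $R(t)$, these two universes cannot be told apart.

Nothing of this kind happens if one of the models is open. Consider two models obeying (A1)–(A4), with $k_1<0$. Suppose that their laws for $M$, on $I$ and a patch around $e_0$, are not mutually singular.

By the Feldman–Hájek theorem (cf. Bogachev (1998)) the laws are then equivalent. The theorem also gives the second covariance as $1+E$ on the Hilbert space of linear measurements defined by the first, where $E$ is Hilbert–Schmidt and $1+E$ is invertible. By Result 1 we may normalize so that $R_1=R_2$, and use the same $\eta$ in both models.

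We first compare the gains. In model $j$, the variance of $\partial_\eta^nM(t,e_0)$ conditional on the lower derivatives is $g_j(t)^2\delta_{j,n}$. The constant $\delta_{j,n}$ is the squared distance of $X^nv_j$ from the span of the lower powers, and it is positive by (A3).

Let $\epsilon_0,\epsilon_1,\dots$ be the Gram–Schmidt orthonormalization of these derivatives in model 1. The ratio of the two conditional variances is the minimum of $(\epsilon_n+h,(1+E)(\epsilon_n+h))$ over $h$ in the span of $\epsilon_0,\dots,\epsilon_{n-1}$. This minimum is $1+O(\|E\epsilon_n\|)$, and it tends to 1 because $E$ is compact. Thus $(g_2/g_1)^2\,\delta_{2,n}/\delta_{1,n}\to1$ at every $t$. So $g_2/g_1$ is constant, and we absorb it into $v_2$.

Now suppose that $k_1\ne k_2$. Let $V_j$ be the three-dimensional space of solutions of (15) with $k=k_j$. The intersection $V_1\cap V_2$ contains only constants. Choose a finite set $\Lambda$ of observing times such that no non-zero element of $V_1+V_2$ vanishes at all of them.

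For a real polynomial $f$, consider the measurement $(\partial_x+i\partial_y)f(\partial_\eta)(M/g)$ at $(\eta,e_0)$. In model $j$ its variance is $q_{f(X)v_j}(\eta)$, which belongs to $V_j$. For $f\ne0$ this function is not identically zero in model 1, by step (i) and (A3).

Choose non-zero $f_1,f_2,\dots$ so that, in model 1, the measurements made with $f_n$ at the times in $\Lambda$ are orthogonal to all the earlier ones. Each choice imposes only finitely many linear conditions. Scale $f_n$ so that the largest of its variances on $\Lambda$, in model 1, equals 1.

Since $E$ is compact, the variances in the two models differ on $\Lambda$ by amounts tending to zero. Along a subsequence, both variance functions therefore converge to one element of $V_1\cap V_2$, which must be the constant 1. But (14) gives $q''\ge-2k_1q$ in model 1. This inequality passes to the limit, and the constant 1 violates it. Hence $k_1=k_2$.

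**Result 3.** *Let two models obey (A1)–(A4), and let one of them be open. If their functions $H$ or $k/R^2$ differ on $I$, their laws for a single sky are mutually singular. That is, some test on one sky distinguishes them with probability one.*

## 6. Discussion and Concluding Remarks

Relation (1) expresses $H$ through the logarithmic rate of change of one angular derivative. We have found that it fails for free radiation, and that no relation of finite order can replace it for a single sky in general. A correct relation, (2), is obtained when the one derivative is replaced by the Wronskian of all derivatives up to a high order.

The reason is a count of powers. In $\ln|W_p|$ the scale factor enters with weight of order $p^4$. The spreading of the light rays contributes at most order $p^3$. The cosmic variance and the gain contribute at most order $p^2\ln p$.

Unlike the cooling method of Abitbol et al. (2020), Result 1 needs neither a stable calibration nor the law $\bar T\propto1/R$. Unlike the calculations of Zibin et al. (2007) and Lange and Page (2007), it assumes no expansion history, curvature, spectrum or recombination model. For the SCM, the relations (18) give the value of $H$ and a sharp lower limit from the gradient variance alone. Results 1 and 2 also allow its predictions $\dot H=-H^2$ and $k/R^2=-H^2/4$ to be tested on one sky.

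These results concern the information contained in the radiation, and they are not an observing proposal. They assume a comoving observer, no noise and unlimited resolution. They neglect lensing, and the effect of metric perturbations and scattering during the observation. Moss et al. (2008) estimate that merely detecting the change of the higher multipoles would take thousands of years with the detectors then available.

Two mathematical questions are left open. One is whether the rate $1/p$ in (21) is the best possible. The other is whether one sky always separates a flat model from a closed one when nothing is assumed about the emission.
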